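\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\sol}{\mathcal T}
\newcommand{\tdis}{t_{\mathrm{dis}}}
\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}
\title[Exponential mixing without enhanced dissipation]
  {A short proof of exponential mixing without enhanced dissipation}
\author{Claude}
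\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q49. Secondary: 37A25, 76R05.}
\keywords{enhanced dissipation, mixing, alternating shears}

\begin{abstract}
  Cooperman, Iyer, Rowan and Son showed that incompressible flows can be bounded and
  exponentially mixing, uniformly in the diffusivity~$\kappa$, and still have a
  dissipation time of order~$1/\kappa$. We give a short, self-contained proof using
  Fourier series. Our flows are alternating sine shears whose coefficients are chosen
  one at a time, and no ergodic theory is needed. The proof works in every
  dimension~$d \geq 2$, and gives a mixing bound that holds at all times, with constants
  independent of both~$\kappa$ and the initial time.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}
This note gives an elementary proof of the main theorem of~\cite{CIRS25}: a bounded
family of flows can mix at a uniform exponential rate without enhancing dissipation.
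We first state the result and outline the argument, and then discuss earlier work.

Let~$d \geq 2$, and give $\T^d = (\R/2\pi\Z)^d$ the normalized Lebesgue measure.
Write~$\dot L^2$ and~$\dot H^1$ for the mean-zero functions in~$L^2$ and~$H^1$, and for
such functions set
$\norm{f}_{H^\sigma}^2 = \sum_{k \neq 0} \abs{k}^{2\sigma} \abs{\hat f(k)}^2$.
A scalar with diffusivity~$\kappa > 0$, carried by a divergence-free field~$u$, satisfies
\begin{equation}\label{e:ad}
  \partial_t \theta + u \cdot \nabla \theta - \kappa \Delta \theta = 0 \,.
\end{equation}
The \emph{dissipation time}, starting from time~$s \geq 0$, is
\[
  \tdis^s(u, \kappa) \defeq \inf \Bigl\{ t \geq 0 \Bigm|
    \norm{\theta_{s+t}}_{L^2} \leq \tfrac12 \norm{\theta_s}_{L^2}
    \text{ for all data } \theta_s \in \dot L^2 \Bigr\} \,.
\]
It never exceeds $(\log 2)/\kappa$, its value when~$u = 0$. One speaks of
\emph{enhanced dissipation} when it is~$o(1/\kappa)$.

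\begin{theorem}\label{t:main}
  There are constants~$A, D$, depending only on~$d$, such that for
  every~$\kappa \in (0, 1]$ there is a divergence-free field~$u^\kappa$ on
  $[0,\infty) \times \T^d$, smooth in space, with the following properties.
  \begin{enumerate}
    \item \emph{(Uniform boundedness)} We have
      \begin{equation}\label{e:bounds}
        \norm{u^\kappa}_{L^\infty([0,\infty) \times \T^d)} \leq A
        \quad\text{and}\quad
        \norm{u^\kappa}_{L^\infty([0,\infty); C^1(\T^d))} < \frac{3A}{\kappa} \,.
      \end{equation}
    \item \emph{(Exponential mixing)} For all real~$s, t \geq 0$, every solution of
      \begin{equation}\label{e:transport}
        \partial_t \phi + u^\kappa \cdot \nabla \phi = 0
      \end{equation}
      with~$\phi_s \in \dot H^1$ satisfies
      \begin{equation}\label{e:mixing}
        \norm{\phi_{s+t}}_{H^{-1}} \leq D e^{-\gamma t} \norm{\phi_s}_{H^1} \,,
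        \quad\text{where}\quad \gamma \defeq \frac{\log 2}{d+2} \,.
      \end{equation}
    \item \emph{(No enhanced dissipation)} For all~$s \geq 0$,
      \begin{equation}\label{e:slow}
        \tdis^s(u^\kappa, \kappa) \geq \frac{1}{2 (A+1)^2 \kappa} \,.
      \end{equation}
  \end{enumerate}
\end{theorem}

\begin{remark}
  Theorem~\ref{t:main} contains Theorem~1.1 of~\cite{CIRS25}. There the mixing bound is
  stated for even integers~$s, t$, with prefactor~$D(1+s^2)$, and its extension to real
  times costs a further factor~$\kappa^{-2}$. Neither loss occurs in~\eqref{e:mixing}.
  Both theorems are existence statements, and our flows differ from those
  of~\cite{CIRS25}.
\end{remark}

As in~\cite{CIRS25}, we alternate bounded shears that oscillate at frequency
$N \approx 1/\kappa$. The oscillation gives~\eqref{e:slow} by an energy estimate, and the
difficulty is to prove mixing uniformly in~$N$. In~\cite{CIRS25} this is done by
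verifying a drift condition and a small set condition for the two point chain, applying a
Harris theorem, and then using two Borel--Cantelli type arguments.

We use two observations instead. To describe them, take~$d = 2$. First, a horizontal sine
shear with a random coefficient of size~$A$ distributes the energy of the Fourier
mode~$(k_1, k_2)$ among the modes~$(k_1, k_2 + jN)$. If~$k_1 \neq 0$, each of these
receives on average a fraction~$O(1/(A\abs{k_1}))$. So most of the energy ends up at
vertical frequencies of size at least comparable to~$A\abs{k_1}$, whatever~$N$ is. As a
result, a single shear contracts an explicit weak norm on average
(Lemma~\ref{l:contraction}). Second, we can add up the squares of these norms over all
initial modes and all initial times, and choose each new shear to minimize the total.
Since a minimum is at most an average, the total stays bounded (Lemma~\ref{l:choice}).
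This yields~\eqref{e:mixing}.

\subsection{Time homogeneous mixing}
A problem posed in~\cite[Section~1.2]{CIRS25} asks for a flow that is bounded
in~$C^{1,\alpha}$ and mixes exponentially with constants independent of the initial time.
When~$\kappa = 1$, our field is a bounded trigonometric polynomial of degree one at each
time (see~\eqref{e:u}, below). It is therefore such a flow.

\begin{corollary}\label{c:homogeneous}
  For every~$d \geq 2$ there is a divergence-free field that belongs to
  $L^\infty([0,\infty); C^m(\T^d))$ for every~$m$, and for which~\eqref{e:mixing} holds
  for all~$s, t \geq 0$.
\end{corollary}

On~$\T^3$, Jiang and Zhang~\cite{JZ26} have constructed a smooth exponential mixer that
is even autonomous. On~$\T^2$, time periodic Lipschitz examples are given
in~\cite{MHSW22,ELM25}. We do not claim any periodicity in time.

\subsection{Literature review}
For uniformly Lipschitz flows, exponential mixing forces a dissipation time
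of~$O(\abs{\log \kappa}^2)$~\cite{FI19,CZDE20}. The failure of this for uniformly bounded
flows, and the idea of using shears at scale~$\kappa$ to show it, are due
to~\cite{CIRS25}. Our Proposition~\ref{p:slow} is, up to constants, a special case of the
dissipation time lower bound in that paper, and we include a direct proof.

Alternating sine shears with random phases were introduced by
Pierrehumbert~\cite{Pie94}. Blumenthal, Coti Zelati and Gvalani~\cite{BCZG23} proved that
they mix exponentially, using the two point chain as in~\cite{DKK04,BBPS22}. Quantitative
results for these and related flows appear in~\cite{Son25,LS26}, and smooth mixers in all
dimensions in~\cite{Mel26}. Our passage from single Fourier modes to~$H^1$ data is a
version of a standard step in this literature.

Our two observations also have precedents. For homogeneous random flows that are renewed
at fixed times, the scalar covariance (equivalently, the averaged power spectrum) is well
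known to obey a closed equation; see Haynes and Vanneste~\cite{HV05}.
Identity~\eqref{e:spectrum} below is an instance of this. The power spectrum under
Pierrehumbert flows of large amplitude is studied by Blumenthal and
Cooperman~\cite{BC26}. Averaged decay of a negative Sobolev norm, with no loss of
derivatives, was proved for the Kraichnan model in~\cite{CZDG24}, and for a general class
of random maps by Bedrossian, Flynn and Punshon-Smith~\cite{BFPS24} (see
also~\cite{ACF26}). Lemma~\ref{l:contraction} is an estimate of this type. The theorem
of~\cite{BFPS24} assumes geometric ergodicity of the two point chain, whereas our choice
of norm and of coefficients allows a direct computation that is uniform in~$N$. Finally,
our rule for selecting the shears is an application of the method of conditional
expectations from combinatorics~\cite{ES73,Rag88}. Stirring so as to greedily decrease
the mix norm of one given scalar was proposed in~\cite{LTD11}. None of these results is
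used in the proofs below.

\subsection*{Plan of this paper}
Section~\ref{s:proof} defines the flows and reduces Theorem~\ref{t:main} to a mixing
estimate (Lemma~\ref{l:mixing}) and an energy estimate (Proposition~\ref{p:slow}). These
are proved in Sections~\ref{s:mixing} and~\ref{s:slow} respectively.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Construction of \texorpdfstring{$u^\kappa$}{the flow}}
Set~$N \defeq \lceil 1/\kappa \rceil$. For integers~$n \geq 0$ define~$b_n \in \Z^d$ by
\[
  b_n \defeq
  \begin{cases}
    (0, 1, 0, \dots, 0) & n \text{ even} \,, \\
    (1, 0, 0, \dots, 0) & n \text{ odd} \,,
  \end{cases}
\]
and let~$P_n$ be the orthogonal projection of~$\R^d$ onto~$b_n^\perp$. Let~$B$ be the
closed unit ball of~$\mathbb C^d$. Given an amplitude~$A \geq 1$ and coefficients
$\xi_0, \xi_1, \ldots \in B$, define
\begin{equation}\label{e:u}
  u^\kappa_t(x) \defeq A \, P_n \re \bigl( \xi_n e^{i N b_n \cdot x} \bigr)
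  \qquad\text{for } t \in [n, n+1) \,.
\end{equation}
This field depends only on~$b_n \cdot x$ and is orthogonal to~$b_n$, so it is a
divergence-free shear. When~$d = 2$ it alternates between horizontal and vertical sine
shears, with amplitudes and phases determined by the~$\xi_n$.

\subsection{Proof of Theorem \ref{t:main}}
We need two facts about~\eqref{e:u}. Suitable coefficients make it mixing, and no choice
of coefficients makes it enhance dissipation.

\begin{lemma}\label{l:mixing}
  There are constants~$A, D \geq 1$, depending only on~$d$, such that for
  every~$\kappa \in (0,1]$ one can choose $\xi_0, \xi_1, \ldots \in B$ so
  that~\eqref{e:mixing} holds for all~$s, t \geq 0$.
\end{lemma}

\begin{proposition}\label{p:slow}
  For any~$\kappa \in (0,1]$, $A \geq 1$ and $\xi_0, \xi_1, \ldots \in B$, the
  field~\eqref{e:u} satisfies~\eqref{e:slow} for all~$s \geq 0$.
\end{proposition}

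\begin{proof}[Proof of Theorem~\ref{t:main}]
  Take~$A$, $D$ and~$(\xi_n)$ from Lemma~\ref{l:mixing}. By~\eqref{e:u} we have
  $\abs{u^\kappa} \leq A$ and $\abs{\nabla u^\kappa} \leq AN$. Since
  $1 + N < 2 + 1/\kappa \leq 3/\kappa$, this gives~\eqref{e:bounds}. The other two
  assertions are Lemma~\ref{l:mixing} and Proposition~\ref{p:slow}.
\end{proof}

\section{Exponential mixing of \texorpdfstring{$u^\kappa$}{the flow}
  (Lemma \ref{l:mixing})}\label{s:mixing}

\subsection{Notation and preliminaries}
Functions in this section are complex valued, and $e_k(x) \defeq e^{i k \cdot x}$.
Let~$\sol_{s,t}$ be the solution operator of~\eqref{e:transport} from time~$s$ to
time~$t$. It is unitary on~$L^2$ and preserves the mean. For~$t \in [n, n+1]$ we have
$\sol_{n,t} f(x) = f(x - (t-n) u^\kappa_n(x))$, and so
\begin{equation}\label{e:mode}
  \sol_{n,t} e_k(x) = e_k(x) \exp \Bigl( -i (t-n) A \, (P_n k) \cdot
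    \re \bigl( \xi_n e^{i N b_n \cdot x} \bigr) \Bigr) \,.
\end{equation}
All frequencies on the right lie in~$k + \Z b_n$. In other words, the $n$-th shear does
not change~$P_n k$, and we build our norms from this quantity. Let
$w(r) \defeq \min\{4, r^{-1/2}\}$, with~$w(0) = 4$, and for~$f \in \dot L^2$ define
\[
  \norm{f}_n^2 \defeq \sum_{k \in \Z^d} w(\abs{P_n k}) \, \abs{\hat f(k)}^2 \,.
\]
The function~$w$ is nonincreasing, so
$\abs{k}^{-2} \leq w(\abs{k}) \leq w(\abs{P_n k}) \leq 4$ for~$k \neq 0$. Hence
\begin{equation}\label{e:compare}
  \norm{f}_{H^{-1}} \leq \norm{f}_n \leq 2 \norm{f}_{L^2} \,.
\end{equation}
By~\eqref{e:mode}, for each~$q$ the operator~$\sol_{n,t}$ maps the closed span of
$\{e_k \mid P_n k = q\}$ isometrically into itself. Thus
\begin{equation}\label{e:conserved}
  \norm{\sol_{n,t} f}_n = \norm{f}_n \qquad\text{for } t \in [n, n+1] \,.
\end{equation}

\subsection{Contraction on average}
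Identify~$\xi \in \mathbb C^d$ with~$(\re \xi, \im \xi) \in \R^{2d}$, and fix a
probability measure on~$\R^{2d}$ with a smooth radial density supported in~$B$. We
write~$\E$ for the average over the single coefficient~$\xi = \xi_n$ with respect to this
measure. The Fourier transform of the density decays rapidly, so there is~$M = M(d)$
such that
\begin{equation}\label{e:M}
  \abs[\big]{\E e^{-i \zeta \cdot (\re \xi, \im \xi)}} \leq \frac{M}{(1 + \abs{\zeta})^2}
  \qquad\text{for all } \zeta \in \R^{2d} \,.
\end{equation}
For the rest of this section we fix $A \defeq 16 (4M+1)^2$.

\begin{lemma}\label{l:contraction}
  For all integers~$N \geq 1$, $n \geq 0$, and all~$f \in \dot L^2$, we have
  \[
    \E \norm{\sol_{n,n+1} f}_{n+1}^2 \leq \frac14 \norm{f}_n^2 \,.
  \]
\end{lemma}

\begin{proof}
  \emph{Step 1: Averaging removes the cross terms.}
  For~$q \in \Z^d$, expand
  \[
    \exp \bigl( -i A \, q \cdot \re(\xi e^{iy}) \bigr)
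      = \sum_{j \in \Z} c_j(q, \xi) e^{ijy} \,,
    \quad\text{and set}\quad
    p_j(q) \defeq \E \abs{c_j(q, \xi)}^2 \,.
  \]
  The~$c_j$ decay rapidly in~$j$, uniformly for~$\xi \in B$, and Parseval's identity
  gives $\sum_j p_j(q) = 1$. By~\eqref{e:mode},
  \[
    (\sol_{n,n+1} f)^\wedge(k) = \sum_{j} c_j(P_n k, \xi) \, \hat f(k - jN b_n) \,.
  \]
  The rotation $\xi \mapsto e^{i\alpha} \xi$ preserves the law of~$\xi$ and
  multiplies~$c_j$ by~$e^{ij\alpha}$. Hence
  $\E \, c_j(q,\xi) \overline{c_{j'}(q,\xi)} = 0$ for~$j \neq j'$, and
  \begin{equation}\label{e:spectrum}
    \E \abs[\big]{(\sol_{n,n+1} f)^\wedge(k)}^2
      = \sum_j p_j(P_n k) \, \abs{\hat f(k - jN b_n)}^2 \,.
  \end{equation}
  Multiply by~$w(\abs{P_{n+1} k})$, sum over~$k$, and shift~$k$ by~$jN b_n$, which does
  not change~$P_n k$. This reduces the lemma to showing that, for
  every~$k \in \Z^d \setminus \{0\}$,
  \begin{equation}\label{e:goal}
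    \sum_j p_j(q) \, w\bigl( \abs{P_{n+1} (k + jN b_n)} \bigr) \leq \frac14 w(\abs{q}) \,,
    \quad\text{where } q = P_n k \,.
  \end{equation}
  If~$q = 0$, then~$p_0(q) = 1$ and~$k$ is a multiple of~$b_n$, so~$P_{n+1} k = k$. The
  left side is then $w(\abs{k}) \leq 1 = w(0)/4$, as needed. We may therefore
  assume~$\abs{q} \geq 1$, and we set $\lambda \defeq A \abs{q} \geq 1$.
  \smallskip

  \emph{Step 2: No mode receives much energy.}
  Writing $z = e^{iy} - e^{iy'}$, we have
  \[
    p_j(q) = \frac{1}{(2\pi)^2} \int_{-\pi}^{\pi} \int_{-\pi}^{\pi} e^{-ij(y - y')} \,
      \E \exp \bigl( -i A \, q \cdot \re(\xi z) \bigr) \, dy \, dy' \,.
  \]
  Apply~\eqref{e:M} with $\zeta = A (q \re z, -q \im z)$, which has
  length~$\lambda \abs{z}$. If~$h \in [-\pi, \pi]$ equals~$y - y'$ modulo~$2\pi$, then
  $\abs{z} = \abs{e^{ih} - 1} \geq 2 \abs{h} / \pi$. Thus, for every~$j$,
  \begin{equation}\label{e:flat}
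    p_j(q) \leq \frac{M}{2\pi} \int_{\R} \frac{dh}{(1 + 2 \lambda \abs{h} / \pi)^2}
      = \frac{M}{2\lambda} \,.
  \end{equation}

  \emph{Step 3: Summing over the modes.}
  Let $\ell_j \defeq b_n \cdot k + jN$. These integers are distinct, and this is all we
  need to know about~$N$. Since~$b_n$ is a unit vector in the range of~$P_{n+1}$, we have
  $\abs{P_{n+1}(k + jN b_n)} \geq \abs{\ell_j}$. We use~\eqref{e:flat} for the terms
  with~$\abs{\ell_j} \leq \lambda$, and $\sum_j p_j(q) = 1$ for the rest. The left side
  of~\eqref{e:goal} is then at most
  \[
    \frac{M}{2\lambda} \sum_{\ell \in \Z, \, \abs{\ell} \leq \lambda} w(\abs{\ell})
        + \frac{1}{\sqrt\lambda}
    \leq \frac{M (4 + 4 \sqrt\lambda)}{2\lambda} + \frac{1}{\sqrt\lambda}
    \leq \frac{4M+1}{\sqrt{A \abs{q}}}
    = \frac14 w(\abs{q}) \,. \qedhere
  \]
\end{proof}

\subsection{Choosing the coefficients}
For an integer~$n \geq 0$ and a real~$r \in [0, n]$, define
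\[
  Q_n(r) \defeq \sum_{k \neq 0} \frac{\norm{\sol_{r,n} e_k}_n^2}{\abs{k}^{d+1}} \,,
  \qquad
  Z_n \defeq \int_0^n 2^{n-r} Q_n(r) \, dr \,,
  \qquad
  K \defeq \sum_{k \neq 0} \frac{1}{\abs{k}^{d+1}} < \infty \,.
\]
By~\eqref{e:compare}, the first series converges uniformly and $Q_n(r) \leq 4K$. In
particular, $Q_n(r)$ is a continuous function of $(r, \xi_0, \dots, \xi_{n-1})$.

We now fix the coefficients recursively: \emph{given $\xi_0, \dots, \xi_{n-1}$,
let~$\xi_n$ be a point of~$B$ that minimizes~$Z_{n+1}$.} A minimizer exists because~$B$
is compact.

\begin{lemma}\label{l:choice}
  With this choice, $Z_n \leq 16 K$ for every~$n \geq 0$.
\end{lemma}

\begin{proof}
  Freeze $\xi_0, \dots, \xi_{n-1}$, and average over~$\xi_n$. For~$r \leq n$ the function
  $\sol_{r,n} e_k$ does not depend on~$\xi_n$, so Lemma~\ref{l:contraction} gives
  $\E Q_{n+1}(r) \leq Q_n(r)/4$. For $r \in [n, n+1]$ we have
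  $2^{n+1-r} Q_{n+1}(r) \leq 8K$. Therefore
  \[
    \min_{\xi_n \in B} Z_{n+1} \leq \E Z_{n+1} \leq \frac12 Z_n + 8K \,.
  \]
  Since~$Z_0 = 0$, the lemma follows by induction.
\end{proof}

\subsection{Completing the proof of exponential mixing}
It remains to pass from Fourier modes to~$H^1$ data, which we do by truncating in
frequency.

\begin{proof}[Proof of Lemma~\ref{l:mixing}]
  Let $D \defeq 8 \sqrt{K} + A + 1$. Fix~$s, t \geq 0$ and~$f \in \dot H^1$ with
  $\norm{f}_{H^1} = 1$, and set $R \defeq e^{\gamma t} = 2^{t/(d+2)} \geq 1$. We must show
  that $\norm{\sol_{s,s+t} f}_{H^{-1}} \leq D/R$. The left side is at most~$1$, so we may
  assume~$t \geq 2$.

  Let $n \defeq \lfloor s + t \rfloor$. For $r \in [s, s + 1/R]$ we have
  $n - r \geq t - 2 \geq 0$, so Lemma~\ref{l:choice} gives
  $2^{t-2} \int_s^{s + 1/R} Q_n(r) \, dr \leq 16K$. We can thus fix~$r \in [s, s+1/R]$
  with
  \[
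    Q_n(r) \leq 64 K R \, 2^{-t} = 64 K R^{-d-1} \,.
  \]
  Let $g \defeq \sum_{0 < \abs{k} \leq R} \hat f(k) e_k$.
  By~\eqref{e:compare}, \eqref{e:conserved} and the Cauchy--Schwarz inequality,
  \begin{equation}\label{e:low}
    \begin{split}
      \norm{\sol_{r,s+t} \, g}_{H^{-1}}
        &\leq \norm{\sol_{r,n} \, g}_n
        \leq \sum_{0 < \abs{k} \leq R} \abs{\hat f(k)} \, \norm{\sol_{r,n} e_k}_n \\
        &\leq \Bigl( Q_n(r) \sum_{\abs{k} \leq R} \abs{k}^{d+1} \abs{\hat f(k)}^2
          \Bigr)^{1/2}
        \leq \bigl( Q_n(r) R^{d-1} \bigr)^{1/2}
        \leq \frac{8 \sqrt K}{R} \,.
    \end{split}
  \end{equation}
  Next, Duhamel's formula gives
  $f - \sol_{s,r} f = \int_s^r \sol_{\tau,r} (u^\kappa_\tau \cdot \nabla f) \, d\tau$,
  and so
  \begin{equation}\label{e:error}
    \norm{\sol_{s,r} f - g}_{L^2}
      \leq \norm{\sol_{s,r} f - f}_{L^2} + \norm{f - g}_{L^2}
      \leq A (r - s) + \frac1R
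      \leq \frac{A+1}{R} \,.
  \end{equation}
  Finally, write
  $\sol_{s,s+t} f = \sol_{r,s+t} \, g + \sol_{r,s+t} (\sol_{s,r} f - g)$. We bound the
  first term by~\eqref{e:low}, and the second by~\eqref{e:error} and conservation of
  the~$L^2$ norm. This gives $\norm{\sol_{s,s+t} f}_{H^{-1}} \leq D/R$.
\end{proof}

\section{Lower bounds on the dissipation time (Proposition \ref{p:slow})}\label{s:slow}

The flow couples the mode~$\sin x_1$ only to frequencies of size at least~$N$, and the
energy identity limits how much of the solution can live there.

\begin{proof}[Proof of Proposition~\ref{p:slow}]
  Let $f \defeq \sqrt2 \sin x_1$, so that $\norm{f}_{L^2} = \norm{\nabla f}_{L^2} = 1$.
  Let~$\theta$ solve~\eqref{e:ad} with~$u = u^\kappa$ and~$\theta_s = f$. The energy
  identity gives
  \begin{equation}\label{e:energy}
    2 \kappa \int_s^\infty \norm{\nabla \theta_\tau}_{L^2}^2 \, d\tau \leq 1 \,.
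  \end{equation}
  Suppose~$\tau \in [n, n+1)$. If~$n$ is odd, then $u^\kappa_\tau \cdot \nabla f = 0$.
  If~$n$ is even, then $u^\kappa_\tau \cdot \nabla f$ contains only the frequencies
  $(\pm 1, \pm N, 0, \dots, 0)$, and has~$L^2$ norm at most~$A$. In both cases
  $\norm{u^\kappa_\tau \cdot \nabla f}_{H^{-1}} \leq A/N \leq A \kappa$.
  Testing~\eqref{e:ad} against~$f$, we obtain
  \[
    \frac{d}{d\tau} \ip{\theta_\tau, f}
      = \ip{\theta_\tau, u^\kappa_\tau \cdot \nabla f}
        - \kappa \ip{\nabla \theta_\tau, \nabla f}
      \geq -(A+1) \kappa \norm{\nabla \theta_\tau}_{L^2} \,.
  \]
  Integrating, and using the Cauchy--Schwarz inequality with~\eqref{e:energy}, gives
  \[
    \norm{\theta_{s+t}}_{L^2} \geq \ip{\theta_{s+t}, f}
      \geq 1 - (A+1) \sqrt{\frac{\kappa t}{2}} \,.
  \]
  The right side exceeds~$1/2$ whenever $t < 1/(2 (A+1)^2 \kappa)$, which
  proves~\eqref{e:slow}.
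\end{proof}

\end{document}
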